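\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\I}{\mathcal I}

\title{MIXING PROFILES FOR MARKOV CHAINS ON WREATH PRODUCTS WITH ARBITRARY LABEL KERNELS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fill and Schoolfield found an exact formula for the $L^2$ distance to stationarity of a shuffle of $n$ labeled cards in which each touched card receives a fresh label. We allow the labels to evolve by arbitrary Markov kernels. For random transpositions and related conjugation-invariant shuffles with bounded moves, we show that the total variation distance is asymptotically that of $n$ independent cards. The error is uniform in the time, the label set, the kernels and the initial labels. The main step is to prove that the underlying walk on $S_n$, at its mixing time, stays uniform on the touched cards when conditioned on how often each card has been touched. We also extend the exact $L^2$ formula, for every shuffle, to reversible kernels and to paired shuffles.
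\end{abstract}

\section{Introduction and Summary.}

Fill and Schoolfield (2001) reduced the $L^2$ analysis of a class of chains on $G\wr S_n$ to that of random walks on symmetric groups. Their reduction requires new labels to be independent, identically distributed and unrelated to the old ones. A label then records only \emph{whether} its card has been touched. A label that evolves by a general kernel may record \emph{how often} the card has been touched. We show that even this information does not delay the mixing of the permutation, and we deduce the total variation distance for every label kernel.

\subsection{Shuffles of Labeled Cards.}

Lay out $n$ cards in positions $[n]=\{1,\dots,n\}$, and give position $i$ a label $\chi_i$ from a finite set $G$. A \emph{step} is a pair $(\pi,J)$, where $\pi\in S_n$ and $J$ is a set of fixed points of $\pi$. It \emph{touches} the set $I(\pi,J)$ consisting of $J$ and the points moved by $\pi$. Steps are drawn independently from a law $\widehat Q$. Each step multiplies the current permutation $Y$ on the left by $\pi$, and the label $X_i$ of each touched position independently makes one transition of a kernel $K_i$ with stationary law $P_i$. Write $\mu^{(k)}$ for the law of $(X,Y)$ after $k$ steps, and $\mu_\infty$ for the product of the $P_i$ and the uniform law on $S_n$. The \emph{random transpositions} shuffle is
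\begin{equation}\label{rt}
\widehat Q(e,\{j\})=1/n^2\quad(j\in[n]),\qquad \widehat Q(\tau,\emptyset)=2/n^2\quad(\tau\text{ a transposition}).
\end{equation}

Call the labels \emph{fresh} if $K_i(x,\cdot)=P$ for all $i$ and $x$. The following is an equivalent form of Theorem~2.3 of Fill and Schoolfield (2001).

\begin{theorem}\label{fs}
Suppose that the labels are fresh, that $P>0$, and that $\widehat Q(\pi,J)=\widehat Q(\pi^{-1},J)$. Let $Q_S(\pi)$ be the probability that a step has permutation $\pi$ and touches only points of $S$. Then
\[
4\|\mu^{(k)}-\mu_\infty\|_{\TV}^2\le\|\mu^{(k)}-\mu_\infty\|_2^2
=n!\sum_{S\subseteq[n]}\ \prod_{i\notin S}\Big(\frac1{P(\chi_i)}-1\Big)\sum_\pi Q_S^{*k}(\pi)^2-1 .
\]
\end{theorem}

Those authors point out that their method covers neither updates that depend on the current label nor the paired shuffles of Schoolfield (2000). Later work on wreath products includes cutoff and limit profiles for particular shuffles with uniform labels (Ghosh 2021, Feng 2026), and spectral gaps for general label moves made separately from the transpositions (Zhu 2026).

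Much more is known without labels. Diaconis and Shahshahani (1981) proved cutoff for random transpositions. Teyssier (2020, 2026) found the limit profile, first for transpositions and then for all conjugacy classes with a positive proportion of fixed points. The result closest to ours is the following consequence of Section~2 of Jain and Sawhney (2024). Shang, Shen, Zeng and Zhang (2026) extended their work to random cycles.

\begin{theorem}\label{js}
For \eqref{rt} with $k=\frac12n\log n+O(n)$, the conditional law of $Y$ given the touched set is asymptotically uniform on the permutations of that set.
\end{theorem}

Theorem~\ref{js} determines the total variation distance for fresh labels. It says nothing about conditioning on the vector of touch counts, each value of which has probability $e^{-\Omega(n\log\log n)}$.

\subsection{Summary of Results.}

Our main result is Theorem~\ref{main}. Consider a single card which starts at position $i$ with label $\chi_i$ and which, at rate~$1$, jumps to a uniform position and makes a transition of $K_i$. With $U$ uniform on $[n]$, its law at time $t$ is
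\[
\nu_i^t=e^{-t}\delta_{(i,\chi_i)}+U\otimes\sum_{a\ge1}e^{-t}\frac{t^a}{a!}K_i^a(\chi_i,\cdot).
\]
For \eqref{rt} and a class of conjugation-invariant shuffles containing it, run so that each position is touched at rate~$1$, we show that the total variation distance to stationarity is $D(t)+o(1)$, where
\begin{equation}\label{D}
D(t):=\Big\|\bigotimes_{i=1}^n\nu_i^t-\bigotimes_{i=1}^n(U\otimes P_i)\Big\|_{\TV}.
\end{equation}
Thus the upper bound in Theorem~\ref{fs} is replaced by an asymptotic equality, and nothing is assumed about the kernels. They may be nonreversible, periodic, different for different cards, and dependent on $n$, and $G$ may have any size. For \eqref{rt} we also give the discrete-time statement. Corollary~\ref{profile} exhibits a transition from a Poisson profile to a Gaussian one as the spectral gap of the labels passes $1/2$.

The proof rests on Theorem~\ref{counts}, which strengthens Theorem~\ref{js} by conditioning on all the touch counts. Before that, in Theorem~\ref{exact}, we extend the identity of Theorem~\ref{fs} to reversible kernels and to paired shuffles, for arbitrary $\widehat Q$.

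Our total variation results need bounded conjugation-invariant moves and independent label updates, and we obtain no rate for the error. We do not treat the two-rack chains of Fill and Schoolfield.

\subsection{Distances and Notation.}

We use $\|\nu\|_{\TV}=\frac12\sum|\nu|$ and $\|\nu\|_2^2=\sum\nu^2/\mu_\infty$. We write $Z\approx Z'$, for random variables or their laws, if the total variation distance tends to $0$ as $n\to\infty$. ``Whp'' means with probability tending to~$1$. Uniform statements are proved along an arbitrary sequence of instances, so we may always pass to a subsequence. The group of permutations of $A$ is $S_A$, and $U_A$ denotes a uniform element of it, independent of everything else given $A$.

For a measure $\nu$ on $S_A$, let $\hat\nu(\lambda)$ be its Fourier transform at the irreducible representation $\lambda$, which has dimension $d_\lambda$. With the Hilbert--Schmidt norm, Plancherel's formula reads $|A|!\sum\nu^2=\sum d_\lambda\|\hat\nu(\lambda)\|^2$. See James and Kerber (1981) for the representation theory used below.

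\section{The $L^2$ Distance for Arbitrary Shuffles.}

\subsection{Two Classes of Chains.}

In this section $\widehat Q$ is arbitrary. For each of two labeling rules we define indices $a=(a_1,\dots,a_n)$, multiplicities $m(a)$ and weights $w_a$.

\emph{Reversible labels.} Let $K_i$ be reversible with respect to $P_i>0$, with real orthonormal eigenfunctions $\phi_{i,b}$ and eigenvalues $\lambda_{i,b}$. Put
\[
m(a)=\prod_i\phi_{i,a_i}(\chi_i)^2,\qquad w_a(\pi,J)=\prod_{i\in I(\pi,J)}\lambda_{i,a_i}.
\]

\emph{Paired shuffles.} Let $G$ be a group. The step $(\pi,J)$ now multiplies the state in $G\wr S_n$ by $v\pi v^{-1}u$, where $v\in G^n$ and $u\in G^J$ are independent and uniform, and $\mu_\infty$ is uniform. A transposition thus multiplies its two labels by $g$ and $g^{-1}$, and \eqref{rt} gives the walk of Schoolfield (2000, Section~3.7). Let each $a_i$ range over the irreducible representations of $G$, and put $m(a)=\prod d_{a_i}^2$. If $a$ is constant on each cycle $C$ of $\pi$ and trivial on $J$, put $w_a(\pi,J)=\prod_Cd_{a(C)}^{\,1-|C|}$. Otherwise put $w_a(\pi,J)=0$.

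\subsection{The Exact Formula.}

\begin{theorem}\label{exact}
For either rule, let $Q_a(\pi):=\sum_J\widehat Q(\pi,J)w_a(\pi,J)$. Then
\[
\|\mu^{(k)}-\mu_\infty\|_2^2=n!\sum_am(a)\sum_{\pi\in S_n}Q_a^{*k}(\pi)^2-1.
\]
\end{theorem}

For paired shuffles, and for kernels with nonnegative spectrum, $Q_a$ is a multiple of the step law of a random walk on $S_n$. For fresh labels, $Q_a=Q_S$, where $S$ is the set of $i$ for which $\phi_{i,a_i}$ is constant. Summing $m(a)$ over the indices with a given $S$ recovers Theorem~\ref{fs}.

\begin{proof}
For reversible labels, conditioning on the steps gives
\[
\E\Big[\prod_i\phi_{i,a_i}(X_i);\,Y=\pi\Big]=Q_a^{*k}(\pi)\prod_i\phi_{i,a_i}(\chi_i).
\]
Apply Parseval's identity for each $\pi$, and sum.

For paired shuffles we use the standard construction of representations of wreath products. Let $(\rho_a,V_a)$ be the representation $\bigotimes a_i$ of $G^n$, and let $e_a$ be its central idempotent in $\mathbb C[G^n]$. Left multiplications by the $e_a$ are orthogonal projections of $\mathbb C[G\wr S_n]$ that sum to the identity. The step law $\mu$ commutes with $G^n$. Hence $e_a\mu^k=(e_a\mu e_a)^k$, and only permutations that preserve $a$ contribute.

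For such $\pi$, let $\Sigma_\pi$ permute the tensor factors of $V_a$. The map $e_ax\pi\mapsto\rho_a(x)\Sigma_\pi\otimes\pi$ is an algebra homomorphism, and by Plancherel on $G^n$ it multiplies squared norms by $|G|^n/\dim V_a$. By Schur's lemma, $\E\rho_a(v)\Sigma_\pi\rho_a(v)^{-1}$ is the scalar $\operatorname{tr}\Sigma_\pi/\dim V_a=\prod_Cd_{a(C)}^{1-|C|}$. Also $\E\rho_a(u)$ is $1$ or $0$ according as $a$ is trivial on $J$ or not. So $e_a\mu$ maps to $\mathrm{Id}\otimes Q_a$, and $|G|^n\|e_a\mu^k\|_{\ell^2}^2=(\dim V_a)^2\sum_\pi Q_a^{*k}(\pi)^2$. Sum over $a$.
\end{proof}

\section{Random Walks on $S_n$ Conditioned on Their Counts.}

\subsection{A Class of Walks: Main Result.}\label{walks}

Fix an integer $M\ge2$. Let $Q$ be a conjugation-invariant law on the permutations that move between $2$ and $M$ points, and let $\alpha$ be the probability that a given point is moved. Let $Y=\xi_k\cdots\xi_1$ be a product of independent samples from $Q$. Let $N_i$ be the number of factors that move $i$, and put $H=\{i:N_i>0\}$.

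\begin{theorem}\label{counts}
Given the factors, let $Y^*$ be uniform among the permutations of $H$ that have the sign of $Y$. For fixed $M$ and $C$, we have $(N,Y)\approx(N,Y^*)$, uniformly over $Q$ and over $k$ with $\alpha k\ge\log n-C$.
\end{theorem}

We shall cut the walk into two halves, and in each half color every position by its count. The conditional law of a half is invariant under color-preserving conjugation. This symmetry will make the product of the halves uniform away from $O(\sqrt n)$ exceptional points (Lemma~\ref{core}). The exceptional points of one half form a random sample for the other, which is too small to detect the correlations between colors (Lemma~\ref{sample}).

For fully conjugation-invariant permutations, uniformity of a product of two goes back to Gamburd (2006) and Chmutov and Pittel (2015). Marginal laws are used to control such a product in OpenAI (2026), under the hypothesis that the images of $7n/8$ points are nearly uniform. That hypothesis fails for our halves.

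Throughout this section $s$ satisfies $ne^{-2s}\to\theta\in(0,\infty)$, and
\[
p_a=e^{-s}s^a/a!,\qquad q=\lfloor\log^2n\rfloor,\qquad \epsilon=1/(1000M),\qquad L=10/\epsilon .
\]
The symbol $\Lambda$ stands for a fixed power of $\log n$, which may change between occurrences.

\subsection{Colored Permutations.}

Let $V$ have $v=(1+o(1))n$ points. For a nonnegative measure $\nu$ on $S_V$, put
\[
\Phi_r(\nu):=\sum_{x,y}\nu\{\pi:\pi x_1=y_1,\dots,\pi x_r=y_r\}^2,
\]
where $x$ and $y$ range over $r$-tuples of distinct points. This is convex and increasing in $\nu$. It is the squared norm of the transform of $\nu$ in the permutation representation on $r$-tuples. Let $\lambda$ have first row $v-j$ and remaining rows $\bar\lambda$. By Young's rule, $\lambda$ occurs in that representation $\binom rjd_{\bar\lambda}$ times if $r=j$ or $j\le r\le v-j$. Also $d_\lambda\le\binom vjd_{\bar\lambda}$.

Define the \emph{level} of $\lambda$ to be $v-\max(\lambda_1,\lambda_1')$, where $\lambda'$ is the transpose. If $\nu$ is carried by permutations of one sign, then $\|\hat\nu(\lambda)\|=\|\hat\nu(\lambda')\|$, and so
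\begin{equation}\label{young}
\sum_{\text{level }j}d_\lambda\|\hat\nu(\lambda)\|^2\le2\binom vj\Phi_j(\nu),\qquad
\sum_{\text{level }j}\|\hat\nu(\lambda)\|^2\le\frac{2\Phi_r(\nu)}{\binom rj},
\end{equation}
the second inequality holding for $j\le r\le v-j$.

Now color $V$, and let $\sigma\in S_V$. For a word $\ba=(a_0,\dots,a_\ell)$, let $n_\ba$ be the number of $x$ such that $\sigma^ix$ has color $a_i$ for each $i$. In particular $n_a$ is the size of a color class. Let $h$ be a uniform color-preserving permutation.

\begin{lemma}\label{comm}
Suppose there are at most $\Lambda$ colors, and let $\nu$ be the law of $h\sigma h^{-1}$.

{\rm(a)} If at most $n^{0.8}$ points lie on cycles of length at most $L$, then $\Phi_r(\nu)\le n^{3\epsilon r}$ for $r\ge n^{0.9}$ and large $n$.

{\rm(b)} Suppose that all cycles are longer than $L$, that $\sum_{a,b}n_{ab}^2/(n_an_b)\le1+o(1)$, and that
\[
n_{ab}\le n^{-2\epsilon}\max(n_a,n_b)\quad\text{whenever}\quad\max(n_a,n_b)\le n^{1-3\epsilon}.
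\]
Then $\Phi_r(\nu)\le e\sqrt r\,(1+o(1))^r$, uniformly for $1\le r\le n^{1-4\epsilon}$.
\end{lemma}

\begin{proof}
Call the edge $x\to\sigma x$ \emph{matched} if $h\sigma x=\sigma hx$. If $F$ edges are matched, then $\Phi_r(\nu)=r!\,\E\binom Fr$. Discard a set of $D_0$ edges, to be chosen later. A set of at most $r$ remaining edges is a disjoint union of paths and cycles. If a component with color word $\ba$ is matched, then $h$ is determined on it by the image of its first vertex. So there are at most $n_\ba^2$ choices for the component together with its image.

The probability that $h$ takes prescribed values at $v_a\le 2r$ points of each color $a$ is at most $\prod_a(\kappa_a/n_a)^{v_a}$. Here $\kappa_a=e$ is always allowed, and $\kappa_a=(1-2r/n_a)^{-1}$ is allowed if $n_a>2r$. Summing over unordered collections of components and over subsets of the discarded edges, we obtain for every $z>0$
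\begin{equation}\label{polymer}
\Phi_r(\nu)\le r!\,z^{-r}(1+z)^{D_0}e^{S},\qquad S:=\sum z^\ell n_\ba^2\prod_i\frac{\kappa_{a_i}}{n_{a_i}} .
\end{equation}
The sum is over the words of paths and of cycles that use no discarded edge, and $\ell$ is the number of edges. A path has $\ell+1$ vertices and a cycle has $\ell$. Since $n_\ba\le n_{a_i}$ for every $i$, the factor $n_\ba^2$ cancels any two chosen denominators.

(a) Discard the edges on cycles of length at most $L$, and those meeting a class of size less than $rn^{-\epsilon}$. Then $D_0=o(r/\log n)$. Take $z=rn^{-2\epsilon}$. Then
\[
S\le\sum_{\ell\ge1}\Lambda^{\ell+1}zn^{-\epsilon(\ell-1)}+\sum_{\ell>L}\Lambda^\ell z^2n^{-\epsilon(\ell-2)}=o(r),
\]
and \eqref{polymer} gives the claim.

(b) Call a class \emph{big} if its size is at least $rn^\epsilon$, and \emph{small} otherwise. Discard the edges joining two small classes, and those meeting a class of size less than $rn^{-\epsilon/2}$. By hypothesis $D_0\le\Lambda rn^{-\epsilon/2}$. Take $z=r$, with $\kappa_a=1+O(n^{-\epsilon})$ for big classes and $\kappa_a=e$ for small ones.

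In a surviving word no two consecutive letters are small. Cancel two denominators, choosing small ones as far as possible. At least half of those left are big, so their geometric mean is at least $rn^{\epsilon/4}$. The terms with $\ell\ge2$ therefore total at most
\[
\sum_{\ell\ge2}\Lambda^{\ell+1}rn^{-\epsilon(\ell-1)/4}+\sum_{\ell>L}\Lambda^\ell r^2n^{-\epsilon(\ell-2)/4}=o(r).
\]
Small classes contain $o(n)$ points. By Cauchy--Schwarz, pairs of big classes contribute at least $1-o(1)$ to $\sum n_{ab}^2/(n_an_b)$, so the other pairs contribute $o(1)$. Hence $S\le(1+o(1))r$. Finally use $r!\,r^{-r}\le e\sqrt r\,e^{-r}$.
\end{proof}

Suppose next that the colors are $1,\dots,q$. Call $\sigma$ \emph{regular} if at most $\Lambda$ points lie on cycles of length $1$ or $2$, and
\begin{equation}\label{regular}
\sum_{a,b}\big(\sqrt{n_{ab}}-\sqrt{np_ap_b}\big)^2=o(\sqrt n),\qquad\sum_{a,b,c}|n_{abc}-np_ap_bp_c|=o(n).
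\end{equation}
The inverse of a regular permutation is regular.

\begin{lemma}\label{sample}
Let $\sigma$ and $\sigma'$ be regular permutations of the same colored set. Let $R$ be a uniform subset of size $m=O(\sqrt n)$, independent of $h$. Then $(R,h\sigma h^{-1}|_R)\approx(R,h\sigma'h^{-1}|_R)$.
\end{lemma}

\begin{proof}
Sample $x_1,\dots,x_m$ independently and uniformly. They are distinct with probability bounded below, so it suffices to compare the laws of $(hx_i,h\sigma x_i)_{i\le m}$ for the two permutations. Call the pair of colors of $x_i$ and $\sigma x_i$ the \emph{type} of $i$. Given the types and the pattern of equalities among these $2m$ points, the image under $h$ is uniform among the tuples with those types and that pattern. So we need only compare types and patterns.

The laws of one type are at squared Hellinger distance $o(n^{-1/2})$. Hence the laws of the type sequences are at total variation distance $o(1)$.

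Call $(a,b)$ \emph{common} if $p_a,p_b\ge q^{-2}$. For common types $n_{ab}\sim n'_{ab}\sim np_ap_b\ge n/\Lambda$, and the other types account for $o(n)$ points. By a union bound, whp no fixed point is sampled and no equality involves an uncommon type.

Given the types, the $x_i$ are independent and uniform within their types. Consider the indicators of $x_i=x_j$ and of $\sigma x_i=x_j$, for distinct indices of common type. Each is independent of the family of indicators sharing no index with it. By Theorem~2 of Arratia, Goldstein and Gordon (1989), their joint law is within $O(b_1+b_2)$ of that of independent Poisson variables with the same means. Here $b_1$ sums the products of means over pairs of indicators sharing an index, and $b_2$ sums the means of products over distinct such pairs. Both are at most $\Lambda m^3/n^2=o(1)$; for pairs sharing both indices we use the bound on cycles of length $1$ and $2$.

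The nonzero means are $1/n_{ab}$ and $n_{abc}/(n_{ab}n_{bc})$. Averaged over the types, the $\ell^1$ distance between the vectors of means for $\sigma$ and for $\sigma'$ is
\[
O(m^2/n^2)\Big(\sum_{a,b,c}|n_{abc}-n'_{abc}|+o(n)\Big)=o(1).\qedhere
\]
\end{proof}

\subsection{One Half of the Walk.}

Let steps with law $Q$ arrive as a Poisson process of rate $1/\alpha$ on $[0,s]$, so that each position and each card is moved at rate $1$. Card $x$ is the card that starts at position $x$. Let $\sigma$ be the product of the steps, and color each position by the number of steps that move it. Let $H$ be the set of moved positions, and let $A\subseteq H$ be the union of the cycles of $\sigma$ that are longer than $3L$. For $a,b\ge1$ put
\[
w_{ab}:=1+\Big(\frac{a+b}s-1\Big)\Big/\binom{a+b}a\ \in\ \Big[\frac12,\,1+\frac1s\Big].
\]
We have $p_ap_b=e^{-s}p_{a+b}\binom{a+b}a$ and $\sum_{a=1}^{m-1}\binom ma^{-1}\le1$. Therefore
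\begin{equation}\label{gain}
\sum_{a,b\ge1}p_ap_b(w_{ab}-1)^2\le e^{-s}\sum_mp_m\Big(\frac ms-1\Big)^2=\frac{e^{-s}}s=o(n^{-1/2}).
\end{equation}
The factor $1/s$ here is what lets us reach the cutoff window.

\begin{lemma}\label{local}
Whp all colors are at most $q$, $n-|H|\sim\sqrt{\theta n}$, and $|H\setminus A|\le\Lambda$. Whp the counts of $\sigma|_A$ satisfy, for all $1\le a,b\le q$,
\begin{equation}\label{conc}
\begin{gathered}
|n_a-np_a|\le\Lambda\sqrt{np_a+1},\qquad n_{ab}\le\Lambda np_ap_b,\\
|n_{ab}-np_ap_bw_{ab}|\le\Lambda\sqrt{np_ap_b+1}.
\end{gathered}
\end{equation}
Moreover, $\sigma|_A$ and $U_A$ are both regular whp.
\end{lemma}

\begin{proof}
The probability that some position or card is moved more than $q$ times is smaller than every power of $n$. We use two facts about a bounded set $C$ of positions. Steps moving $j$ given points of $C$ arrive at rate $O(n^{1-j})$. Also, condition on the times of the steps meeting $C$, on which points of $C$ they move, and on their moves within $C$. Then the cards entering $C$ at such a step come from uniform distinct outside positions, independently of the past.

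\emph{Short cycles.} Fix a potential cycle of length $\ell\le3L$ on a set $C$, and let $j$ be the number of cards of $C$ that never leave $C$. Suppose $j<\ell$. For the cycle to occur, the steps moving several points of $C$ must join $C$ into at most $\ell-j$ components. This has probability at most $\Lambda n^{-j}$. The other $\ell-j$ cards must return to $C$, which has conditional probability at most $\Lambda n^{j-\ell}$.

If $j=\ell$ and $C\subseteq H$, then $\ell\ge2$, the steps connect $C$, and no step moves exactly one point of $C$. This has probability at most $\Lambda n^{1-\ell}e^{-\ell s}$. Summing over cycles gives
\begin{equation}\label{short}
\E|H\setminus A|\le\Lambda(1+ne^{-2s}).
\end{equation}
The same argument applies with $s/2$ in place of $s$.

\emph{Pairs.} We claim that, for $x\ne y$ and $1\le a,b\le q$,
\begin{equation}\label{pair}
n\,\Pp(\sigma x=y,\ N_x=a,\ N_y=b)=p_ap_b\big(w_{ab}+O(\Lambda/n)\big).
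\end{equation}
Suppose first that no step moves both points. The first step at $x$ must then precede the last step at $y$, which given the counts has probability $1-\binom{a+b}a^{-1}$. That last step brings card $x$ with conditional probability $(1+O(\Lambda/n))/n$, since the card has returned earlier to $\{x,y\}$ with probability $O(\Lambda/n)$.

Suppose next that exactly one step moves both points. Together with the given counts, this has probability $O(\Lambda/n)p_ap_b$, so we may neglect histories in which card $x$ leaves $\{x,y\}$ and returns. The joint step must then send $x$ to $y$, be first at $x$, and be last at $y$. Steps sending $x$ to $y$ have rate $1/(n-1)$. Up to a factor $1+O(\Lambda/n)$, this case therefore has probability
\[
\frac sn\,p_{a-1}p_{b-1}\frac{(a-1)!\,(b-1)!}{(a+b-1)!}=\frac{p_ap_b}n\cdot\frac{a+b}s\Big/\binom{a+b}a .
\]
Two or more joint steps contribute $O(\Lambda/n^2)p_ap_b$. This proves \eqref{pair}.

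\emph{Triples.} Let $x,y,z$ be distinct. Condition on their having counts $a,b,c\in[s/2,q]$ and no joint steps. Whp each is moved both before and after time $s/2$. In that case, with probability $(1-o(1))n^{-2}$, the last step at $y$ brings card $x$, the last step at $z$ brings card $y$, and neither card enters $\{x,y,z\}$ at any other step. So the expected number of occurrences of $abc$ is at least $(1-o(1))np_ap_bp_c$. These lower bounds sum to $(1-o(1))n$, while there are $n$ occurrences of words of length three in all. Hence the expected counts satisfy the second part of \eqref{regular}.

\emph{Concentration.} Let $F$ count the occurrences in $[n]$ of a word of length at most three. The Poisson Poincar\'e inequality (Last and Penrose 2017) states that $\operatorname{Var}F\le\E\int(D_\zeta F)^2d\zeta$. Here $D_\zeta F$ is the change caused by inserting the timed step $\zeta$, and $d\zeta$ is the intensity. An insertion changes at most $M$ colors and $M$ values of $\sigma$, so $D_\zeta F=O(1)$.

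To destroy a given occurrence, a step must move one of at most three positions or two cards. Such steps have total intensity at most $5s$. By the Mecke formula, the expected intensity of insertions that create an occurrence equals the expected number of existing steps whose deletion destroys one. This is at most $5q\,\E F+o(1)$. Thus $\operatorname{Var}F\le\Lambda(\E F+1)$.

There are at most $\Lambda$ words, and by \eqref{short} restriction to $A$ whp changes the count of each word of nonzero colors by at most $\Lambda$. Chebyshev's inequality, with Markov's inequality applied to \eqref{pair}, now gives \eqref{conc}, the size of $H$, and the second part of \eqref{regular}. The first part follows from \eqref{conc} and \eqref{gain}.

For $U_A$, the count $n_{ab}$ is hypergeometric with mean $n_an_b/|A|$ and variance at most its mean. The count $n_{abc}$ has mean $n_an_bn_c/|A|^2+O(1)$ and variance $O(n)$. The expected number of points on cycles of length $1$ or $2$ is $2$. So $U_A$ is regular whp.
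\end{proof}

Let $\I$ consist of the coloring, the number of steps and the sign of $\sigma$. We write $\Pp(\sigma\mid\I)$ for the conditional probability of the value actually taken by $\sigma$.

\begin{lemma}\label{density}
Whp $n!\,\Pp(\sigma\mid\I)\le\exp(n^{1-7\epsilon})$.
\end{lemma}

\begin{proof}
Split $[0,s]$ at $s/2$. Let $\mathcal E$ be the event that the first part has colors at most $q$ and at most $n^{0.8}$ points on cycles of length at most $L$, and that the second part has at least $2m$ steps, where $m=\lceil n\log n/(11M)\rceil$. By \eqref{short} at time $s/2$, $\mathcal E$ holds whp.

Reveal the colors, number of steps and sign of the first part. The conditional law $\nu'$ of its product, restricted by the first part's conditions in $\mathcal E$, is dominated by a mixture of laws as in Lemma~\ref{comm}(a). For $j\ge j_0:=n^{1-8\epsilon}$, \eqref{young} gives
\[
\sum_{\text{level }j}d_\lambda\|\hat\nu'(\lambda)\|^2\le2(en^{11\epsilon})^j .
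\]

Group the first $2m$ steps of the second part into consecutive pairs. Reveal all later steps, and all pairs whose supports meet. For any other pair, choose a uniform point in each support, and let $\tau$ transpose these two points. Reveal $\tau$, and reveal the pair only up to conjugation by $\tau$. The two possibilities are equally likely and have the same counts and sign. Their products $\zeta$ and $\tau\zeta\tau$ differ by a double transposition.

Let $T$ be the conditional Fourier transform of the product of a pair, and let $r_2$ and $r_{22}$ be the character ratios of a transposition and a double transposition. By Schur's lemma $\E T^*T=\beta_\lambda\mathrm{Id}$, where $\beta_\lambda=1-(\frac12-o(1))(1-r_{22})$. Multiplying two uniform transpositions shows that $r_{22}=r_2^2+O(1/n)$. Frobenius's formula $r_2=\sum_i[\binom{\lambda_i}2-\binom{\lambda_i'}2]/\binom n2$ gives $|r_2|\le1-j/n$ at level $j$. So $\beta_\lambda\le1-j/(3n)$ for $j\ge j_0$. The $m$ independent pairs therefore multiply the expected squared norm by at most $n^{-j/(33M)}$.

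Since $11\epsilon<1/(33M)$, the levels $j\ge j_0$ contribute $o(1)$ to the expected Plancherel sum. The lower levels contribute at most $\sum d_\lambda^2\le2(j_0+1)n^{2j_0}$. The revealed data determine $\I$. By Jensen's inequality, $\nu(\pi):=\Pp(\sigma=\pi,\mathcal E\mid\I)$ satisfies
\[
\E[n!\,\nu(\sigma);\mathcal E]=\E\,n!\sum_\pi\nu(\pi)^2\le n^{3j_0}.
\]
Apply Markov's inequality, and note that $\nu(\sigma)/\Pp(\sigma\mid\I)=\Pp(\mathcal E\mid\sigma,\I)\ge\frac12$ whp.
\end{proof}

\subsection{Joining the Halves.}

Run the Poisson process on $[0,2s]$. Since $Q$ is symmetric, the product is $Y=\sigma_2^{-1}\sigma_1$, where $(\sigma_j,\I_j,H_j,A_j)$, $j=1,2$, are independent copies of the objects above. Put $W=A_1\cap A_2$. Given the first half and $|R|$, the set $R=A_1\setminus A_2$ is uniform in $A_1$, and $|R|\sim\sqrt{\theta n}$ whp. The same holds with the halves exchanged.

\begin{lemma}\label{core}
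Let $U_W^+$ be a uniform even permutation of $W$. Then
\[
(\I_1,\I_2,Y)\approx(\I_1,\I_2,\sigma_2^{-1}U_W^+\sigma_1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal F_j$ consist of $A_1$, $A_2$, $\I_j$ and the restriction of $\sigma_j^{-1}$ to $[n]\setminus W$. Let $\tau_j\in S_W$ be the first-return map of $\sigma_j$ to $W$. Then $\tau_j^{-1}\sigma_j$ and $\sgn\tau_j$ are determined by $\mathcal F_j$. It suffices to show that, given $\mathcal F_1$ and $\mathcal F_2$, the product $\tau_2^{-1}\tau_1$ is asymptotically uniform on the permutations of $W$ of its sign.

\emph{A finer coloring.} Give $x\in W$ the word of old colors of $x,\sigma_jx,\dots$, stopped just before the return to $W$. This coloring is determined by $\mathcal F_j$. A permutation of $W$ that preserves it extends to $[n]$ by carrying each excursion along with its first point and fixing everything else. The extension preserves $W$, $A_j$, $\I_j$ and the revealed part of $\sigma_j^{-1}$. Hence the conditional law of $\tau_j$ is invariant under color-preserving conjugation.

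We check that $\tau_j$ whp satisfies the hypotheses of Lemma~\ref{comm}(b). Take $j=1$, fix a first half as in Lemma~\ref{local}, and use the randomness of $R$. Whp no three consecutive points of a cycle lie in $R$. Then there are at most $\Lambda$ new colors, and all cycles of $\tau_1$ are longer than $L$. Write $m_\ba$ and $m_{\ba,\bb}$ for the class sizes and edge counts of $\tau_1$, and call words of length one \emph{plain}. By Markov's inequality, whp $m_a=(1-o(1))n_a$ for all plain $a$.

For plain colors that occur, \eqref{conc} gives $m_a\ge np_a/\Lambda$ and $m_{a,b}\le n_{ab}\le\Lambda m_am_b/n$. This yields the required bound on edges. The term $m_{a,b}^2/(m_am_b)$ is always at most $\Lambda p_ap_b$, and it is at most $(1+o(1))p_ap_b$ if $p_ap_b\ge n^{-1/2}$. So these terms sum to at most $1+o(1)$.

For the other pairs it suffices to prove that whp
\[
m_{\ba,\bb}\le\Lambda n^{-1/2}\max(m_\ba,m_\bb),
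\]
since each of their terms is then at most $\Lambda n^{-1/2}$. If exactly one of the words is plain, say equal to $c$, then $\E m_{\ba,\bb}=O(n_cn^{-1/2})$, and Markov's inequality applies. If neither is plain, then $\E m_{\ba,\bb}=O(n_\bb n^{-|\bb|/2})$, where $|\bb|$ is the length of $\bb$. So whp $m_{\ba,\bb}\le\Lambda$, and it vanishes unless $|\bb|=2$ and $n_\bb\ge n/\Lambda$. For such words $m_\bb\ge\sqrt n/\Lambda$ whp. Indeed, the number of occurrences of $\bb$ with second point in $R$ is hypergeometric with mean of order $n_\bb/\sqrt n$, and whp at most $\Lambda$ points of $R$ have a cycle neighbor in $R$.

\emph{Fourier analysis.} Let $\nu_j$ be the conditional law of $\tau_j$ given $\mathcal F_j$, restricted to the permutations that satisfy the hypotheses just checked and have conditional probability at most $\exp(n^{1-6\epsilon})/n!$. Its expected mass tends to $1$. To see this for $j=1$, note that $A_2$ is independent of the first half. The remaining data $Z$ in $\mathcal F_1$ beyond $(\I_1,A_2)$ lie whp in a fixed set of size $\exp(\Lambda\sqrt n)$. So whp $\Pp(Z\mid\I_1,A_2)\ge\exp(-\Lambda\sqrt n)$, and Lemma~\ref{density} applies.

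Condition on $A_1$ and $A_2$. The halves remain independent, and the law of each is invariant under relabeling by $S_W$. By Schur's lemma, $\E\hat\nu_j(\lambda)\hat\nu_j(\lambda)^*=(\gamma_{j,\lambda}/d_\lambda)\mathrm{Id}$, where $\gamma_{j,\lambda}=\E\|\hat\nu_j(\lambda)\|^2$. The restricted law of $\tau_2^{-1}\tau_1$ has transform $\hat\nu_2^*\hat\nu_1$. By Cauchy--Schwarz and Plancherel, its expected squared $\ell^1$ distance from the uniform measure of the same mass and sign is at most
\[
\sum_{\text{level}\ge1}d_\lambda\E\|\hat\nu_2(\lambda)^*\hat\nu_1(\lambda)\|^2=\sum_{\text{level}\ge1}\gamma_{1,\lambda}\gamma_{2,\lambda}.
\]

Put $i_0=\lfloor n^{1-5\epsilon}\rfloor$ and fix an integer $B\ge3$. At level $i\le i_0$, apply \eqref{young} and Lemma~\ref{comm}(b) with $r=Bi$. For large $n$, the sum of $\gamma_{j,\lambda}$ over levels $1,\dots,i_0$ is at most $2e\sum_{i\ge1}\sqrt{Bi}\,(2/B)^i$. As $B$ is arbitrary, this sum is $o(1)$.

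At higher levels $d_\lambda\ge2^{i_0-1}$. To prove this, assume $\lambda_1\ge\lambda_1'$. If $\lambda_1<i_0$, all hooks are shorter than $2i_0=o(n)$, and the hook formula gives the bound. Otherwise $\lambda$ contains a diagram with $i_0$ boxes in its first row and $i_0$ below it. Its number of standard tableaux is at least the $i_0$th Catalan number, which is at least $2^{i_0-1}$.

Finally, Plancherel gives $\sum d_\lambda\gamma_{j,\lambda}\le\exp(n^{1-6\epsilon})$. The higher levels thus contribute at most $4^{1-i_0}\exp(2n^{1-6\epsilon})=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counts}]
We first treat the Poisson process on $[0,2s]$, keeping its total number of steps as part of the conditioning. Put $Y'=\sigma_2^{-1}U_W\sigma_1$. Until further notice, approximations hold jointly with $(\I_1,\I_2)$.

The law of $U_W\sigma_1$ depends on $\sigma_1$ only through $\sigma_1^{-1}$ outside $W$. Condition on $\I_1$, $A_1$ and the restriction $\pi_1$ of $\sigma_1$ to $H_1\setminus A_1$. Then $\sigma_1|_{A_1}$ and $U_{A_1}$ both have laws invariant under color-preserving conjugation, and both are regular whp. By Lemma~\ref{sample}, applied to their inverses, we may replace the first by the second. Doing the same for the other half gives
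\[
Y'\approx\pi_2^{-1}U_{A_2}U_WU_{A_1}\pi_1 .
\]
The sets $H_j\setminus A_j$ have at most $\Lambda$ points whp. By independence, whp $H_1\setminus A_1\subseteq A_2$ and $H_2\setminus A_2\subseteq A_1$. Then $\pi_1$, $\pi_2$ and $U_W$ are absorbed by the two remaining factors, and $A_1\cup A_2=H_1\cup H_2=H$. So $Y'\approx U_{A_2}U_{A_1}$, which is uniform on
\[
S_{A_2}S_{A_1}=\{\pi\in S_H:\pi(H\setminus A_1)\cap(H\setminus A_2)=\emptyset\}.
\]

We use the following consequence of the method of factorial moments. If $\mathcal B\subseteq H\times H$ has $(\beta+o(1))n$ cells, with $o(n)$ in each row and column, then the graph of $U_H$ avoids $\mathcal B$ with probability $e^{-\beta}+o(1)$. Put $Z_j=H\setminus H_j$ and $\mathcal E=\{\pi\in S_H:\pi Z_1\cap Z_2=\emptyset\}$. Whp $\mathcal E$ and its subset $S_{A_2}S_{A_1}$ both occupy a fraction $e^{-\theta}+o(1)$ of $S_H$. We may therefore take $Y'$ to be uniform on $\mathcal E$.

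Now forget which steps belong to which half. Given the multiset $\mathcal M$ of all steps, they are assigned to the halves by independent fair coins. Relative to $(\mathcal M,U_H)$, the pair consisting of $\mathcal M$ and a uniform element of $\mathcal E$ has density $e^\theta f+o(1)$ in $L^1$, where $f=\Pp(U_H\in\mathcal E\mid\mathcal M,U_H)$. We have $\E f\to e^{-\theta}$. For a second, conditionally independent assignment,
\[
\E|Z_j\cap Z_j'|\le n\,\E4^{-N_1}=ne^{-3s/2}=o(\sqrt n).
\]
So $(Z_1\times Z_2)\cup(Z_1'\times Z_2')$ whp has $(2\theta+o(1))n$ cells, and $\E f^2\to e^{-2\theta}$. Thus $e^\theta f\to1$ in $L^2$.

The total counts $N$, the number of steps and $\sgn Y$ are determined by $\mathcal M$, and also by $(\I_1,\I_2)$. We have therefore shown that $Y'\approx U_H$ jointly with these three quantities. Condition both sides on the permutation having the sign of $Y$, an event of probability $\frac12+o(1)$. This turns $U_W$ into $U_W^+$ and $U_H$ into $Y^*$. Lemma~\ref{core} now proves the Poisson version.

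To pass to $k$ steps, let $k'$ be an independent Poisson variable of mean $2s/\alpha$, and apply the Poisson version to the first $k'$ steps. If $k'\le k$ and the later steps move no new position, they preserve uniformity on the permutations of $H$ of the appropriate sign. If $\alpha k-\log n$ converges, take $2s=\alpha k-n^{-1/3}$. This event then holds whp, because the number of unmoved positions is tight and $\alpha(k-k')\to0$ in probability. If $\alpha k-\log n\to\infty$, take $2s=\log n+c$. The event then fails with probability at most $e^{-c}+o(1)$, and $c$ is arbitrary.
\end{proof}

\section{Total Variation Distance on $G\wr S_n$.}

\subsection{A Class of Chains on $G\wr S_n$.}

Let $Q$ be as in Section~\ref{walks}, and put
\[
\widehat Q(e,\{j\})=1/n^2,\qquad\widehat Q(\pi,\emptyset)=(1-1/n)Q(\pi).
\]
We call the steps $(e,\{j\})$ \emph{singles}. Assume that $Q$ gives the odd permutations mass either $0$ or at least $1/n$; this covers every conjugacy class with support at most $M$. In the first case, replace the uniform law on $S_n$ in $\mu_\infty$ by the uniform law on even permutations. Uniform transpositions give \eqref{rt}. Let $\mu_t$ be the law of $(X,Y)$ at time $t$ when steps arrive as a Poisson process in which each position is touched at rate $1$.

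Labels may equally well travel with the cards. By conjugation invariance, the steps expressed in terms of cards are again independent with law $\widehat Q$. The change therefore only replaces $Y$ by $Y^{-1}$, and the distance is unaffected.

\subsection{Convergence to Stationarity: Main Result.}

\begin{theorem}\label{main}
There is a sequence $\delta_n\to0$, depending only on $M$, such that for every such $Q$, every finite set $G$, all kernels $K_i$ with stationary laws $P_i$, all initial labels and all $t\ge0$,
\[
\big|\,\|\mu_t-\mu_\infty\|_{\TV}-D(t)\,\big|\le\delta_n ,
\]
where $D(t)$ is defined at \eqref{D}.

For random transpositions and $t=k(2n-1)/n^2$, the same bound holds with $\frac12(\mu^{(k)}+\mu^{(k+1)})$ in place of $\mu_t$. It holds for $\mu^{(k)}$ itself with $\delta_n+\eta$ in place of $\delta_n$, where
\[
\eta:=\max_i\|K_i^a(\chi_i,\cdot)-K_i^{a+1}(\chi_i,\cdot)\|_{\TV},\qquad a=\lfloor t/2\rfloor .
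\]
\end{theorem}

The term $\eta$ tends to $0$ as $t\to\infty$ for fresh labels, for lazy kernels and for a fixed ergodic kernel. Some such correction is necessary. If $K_i$ flips a two-valued label, then the labels and $k$ determine $\sgn Y$, and $\|\mu^{(k)}-\mu_\infty\|_{\TV}\ge\frac12$ for all $k$.

Two lemmas let us replace the counts by independent Poisson variables.

\begin{lemma}\label{balls}
Take independent uniform subsets of $[n]$ whose prescribed sizes lie between $2$ and $M$ and sum to $T$. Count how many of them contain each point. Uniformly in $T$, the resulting vector is within $O(n^{-1/2})$ in total variation of the counts of $T$ independent uniform balls.
\end{lemma}

\begin{proof}
Group $T$ balls into $k\le T/2$ blocks of the given sizes. Requiring distinct values within each block gives a density $\prod_l\varphi_l$, where $\|\varphi_l-1\|_{L^2}\le\delta=O(n^{-1/2})$. The density of the counts is the symmetrization of this product.

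Expand the product into its orthogonal (Hoeffding) components, indexed by sets $S$ of balls. The one-coordinate components of $\varphi_l$ vanish. So a nonzero component with $|S|=j$ that meets $i$ blocks has $2i\le j\le Mi$, and its norm is at most $\delta^i$. Its symmetrization is an average of $\binom Tj$ orthogonal functions, and so has norm at most $\delta^i\binom Tj^{-1/2}$. There are at most $\binom ki2^{Mi}$ such sets $S$, and
\[
\binom ki\le\Big(\frac{eT}{2i}\Big)^i\le\Big(\frac{eT}j\Big)^{j/2}\le e^{j/2}\binom Tj^{1/2}.
\]
The density of the counts is thus within $\sum_{i\ge1}Mi\,(2^Me^{M/2}\delta)^i=O(\delta)$ of $1$ in $L^2$.
\end{proof}

For a law $\rho$ on the nonnegative integers, consider the following \emph{ball model}. Draw $T$ from $\rho$ and throw $T$ balls into $[n]$, obtaining counts $N_i$. Draw the labels $X_i$ independently from $K_i^{N_i}(\chi_i,\cdot)$, and put $O_i=(X_i,\mathbf 1\{N_i=0\})$. The \emph{Poisson model} is the case $\rho=\Poi(nt)$, in which the $O_i$ are independent. Put
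\[
\Delta:=\frac1n\sum_i\|e^{t(K_i-I)}(\chi_i,\cdot)-P_i\|_{\TV}.
\]
Call $\rho$ \emph{admissible} if it has mean $nt+O(\sqrt{nt})$ and variance $O(t)$, and if its characteristic function has modulus at most $e^{-ctu^2}$ for $|u|\le\pi$, with $c>0$ fixed.

\begin{lemma}\label{total}
If $t\to\infty$, $\Delta\to0$ and $\rho$ is admissible, then the law of $O=(O_i)$ is within $o(1)$ of its law in the Poisson model.
\end{lemma}

\begin{proof}
Work in the Poisson model. Put $\zeta_i=(N_i-t)/\sqrt t$ and $\phi_i(z)=\E[e^{z\zeta_i}\mid O_i]$. For fixed $z\ge0$, the likelihood ratio of $\Poi(t+z\sqrt t)$ to $\Poi(t)$ is $e^{z\zeta_i-z^2/2}+o(1)$ in $L^1$. Distance to stationarity decreases with time, so the laws of $O_i$ at these two times are at average distance at most $2\Delta+2e^{-t}$. Hence
\[
\frac1n\sum_i\E|\phi_i(z)-e^{z^2/2}|\to0 .
\]
These functions are entire and locally bounded in $L^4$, uniformly in $n$. Vitali's theorem, applied after pairing with bounded test variables, extends the convergence to all complex $z$. The $L^4$ bound and Cauchy's formula then give, for every fixed $B$,
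\begin{equation}\label{mgf}
\frac1n\sum_i\E\sup_{|z|\le B}|\phi_i(z)-e^{z^2/2}|^2\to0,
\end{equation}
and likewise for derivatives.

The conditional means $\phi_i'(0)$ are independent and centered, so their sum is $o(\sqrt n)$ in probability. The average conditional variance tends to $1$, and the average conditional third absolute moment is tight. By Lyapunov's theorem, $\prod_i\phi_i(\mathrm iu/\sqrt n)\to e^{-u^2/2}$ in probability. Moreover,
\[
\Big|\prod_i\phi_i(\mathrm iu)\Big|\le g(u):=\exp\Big(-\frac12\sum_i\big(1-|\phi_i(\mathrm iu)|^2\big)\Big).
\]
By \eqref{mgf}, the even function $n^{-1}\sum|\phi_i(\mathrm iu)|^2$ converges locally uniformly to $e^{-u^2}$, together with its second derivative. So whp $g(u)\le e^{-c'n\min(u^2,1)}$ for $|u|\le B$, with $c'$ absolute.

The function $g$ is a nonnegative (compound Poisson) characteristic function, and $(1-|u|)_+$ has nonnegative Fourier transform. Hence $\int(1-|u-a|)_+\,g(u)\,du$ is largest at $a=0$. It follows that whp $g$ has integral $O(n^{-1/2})$ over every unit interval.

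We may assume that $\rho$ has mean $nt+(y+o(1))\sqrt{nt}$. Let $\psi$ be the characteristic function of $(T-nt)/\sqrt t$ under $\rho$. Then $|\psi(u)|\le e^{-cu^2}$ for $|u|\le\pi\sqrt t$, and $\psi(u/\sqrt n)\to e^{\mathrm iuy}$. Fourier inversion gives
\[
\sqrt{2\pi nt}\ \E[\rho(T)\mid O]=\sqrt{\frac n{2\pi}}\int_{|u|\le\pi\sqrt t}\overline{\psi(u)}\prod_i\phi_i(\mathrm iu)\,du\ \longrightarrow\ e^{-y^2/2}
\]
in probability. Indeed, the range $|u|\le B$ gives this limit by dominated convergence, and the rest is $O(\sum_{a\ge B-1}e^{-ca^2})$ whp.

By Stirling's formula, the measure $\sqrt{2\pi nt}\,e^{y^2/2}\rho(j)\Pp(T=j)$ is within $o(1)$ of $\rho$. The measure it induces on $O$ has a density tending to $1$ in probability, and its mass tends to $1$. Scheff\'e's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $ne^{-t}\to\infty$, Chebyshev's inequality shows that the number of untouched cards tends to infinity in probability, both for our chains and for independent cards. At stationarity the expected number of cards in their initial positions is $1$. So all the distances in the theorem tend to $1$. We may therefore assume $t\ge\log n-C$.

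\emph{Reduction to the ball model.} Let $\Psi(\rho,\varepsilon)$ be the joint law of the labels in the ball model and a uniform permutation, of sign $\varepsilon$, of the occupied positions. The number $\ell$ of singles is Poisson with mean of order $t$. Whp no single touches an unmoved position, since the expected number that do is $O(te^{-t(1-o(1))})$.

Apply Theorem~\ref{counts} to the other steps, given their number. Then apply Lemma~\ref{balls}, given their cycle types. We find that $\mu_t$ is within $o(1)$ of a mixture of laws $\Psi(\rho,\varepsilon)$. Here $\varepsilon=\sgn Y$, and $\rho$ is the law of $T_0+\ell$ given the total support size $T_0$ of the other steps. Since $\E(T_0+\ell)=nt$ and $\operatorname{Var}T_0=O(nt)$, the law $\rho$ is admissible outside an event of arbitrarily small probability. The sign is either always even or asymptotically fair, because the number of odd steps is Poisson with mean $0$ or with mean tending to infinity.

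\emph{The case $\Delta\ge c>0$.} Choose sets $E_i$ to which the label laws give mass exceeding $P_i(E_i)$ by the distances in $\Delta$. Consider the event
\[
\sum_i\big(\mathbf 1\{X_i\in E_i\}-P_i(E_i)\big)\ge cn/2 .
\]
By Hoeffding's inequality, it has exponentially small probability at stationarity, and its complement has exponentially small probability in the Poisson model. For $|j-nt|=O(\sqrt{nt})$, an admissible $\rho$ has $\rho(j)=O(t^{-1/2})$, which is $O(\sqrt n)$ times the Poisson mass at $j$. So the event also holds whp under $\mu_t$, and both distances tend to $1$.

\emph{The case $\Delta\to0$.} By Lemma~\ref{total} we may replace $\rho$ by $\Poi(nt)$. Thus $\mu_t\approx\Psi$, where $\Psi$ is the Poisson model with a uniform permutation (or a uniform even permutation) of the occupied set $H$.

Let $F$ be the set of cards in their initial positions. Under both $\Psi$ and $\mu_\infty$, the permutation is uniform given $(X,F)$. Their distance is therefore the distance between the two laws of $(X,F)$. The same is true of the two product measures in \eqref{D}. Under $\Psi$ and under $\bigotimes\nu_i^t$, the pair $(X,H)$ has the same law. Given this pair, $F$ consists of $[n]\setminus H$ and a subset of $H$ which is uniform given its size. That size converges to $\Poi(1)$ in both models. So the two laws of $(X,F)$ are within $o(1)$. The same reasoning, with $H=[n]$, applies to the two stationary laws. Hence $\|\Psi-\mu_\infty\|_{\TV}=D(t)+o(1)$.

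\emph{Discrete time.} For \eqref{rt}, the number $\ell$ of singles is binomial with parameters $k$ and $1/n$. The total count is $T=2k-\ell$, whose law $\rho$ is admissible, and $\sgn Y=(-1)^{T+k}$. The reduction above approximates $\mu^{(k)}$ by the ball model with this sign. After $k+1$ steps, the law of the total is within $O(t^{-1/2})$ of $\rho$, and the sign rule is reversed. So
\[
\tfrac12(\mu^{(k)}+\mu^{(k+1)})\approx\tfrac12\big(\Psi(\rho,+)+\Psi(\rho,-)\big),
\]
and the two cases above apply unchanged.

The law of the total after $k+1$ steps is also within $O(t^{-1/2})$ of that of $T+1$. Thus $\mu^{(k+1)}$ is approximated by adding one ball to the model for $\mu^{(k)}$ and keeping the sign. Whp this ball lands on a position holding at least $t/2$ balls. Therefore $\|\mu^{(k)}-\mu^{(k+1)}\|_{\TV}\le\eta+o(1)$, which gives the last assertion.
\end{proof}

\subsection{Corollaries.}

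From now on all cards have the same kernel $K$, stationary law $P$ and initial label $\chi$, and $p=P(\chi)$. The first corollary locates the mixing time for every sequence of kernels. Its use of Hellinger distance is standard for product chains; see Lacoin (2014) and Chen and Kumagai (2017).

\begin{corollary}
Let $G$, $K$, $\chi$ and $t$ depend arbitrarily on $n$, and let $h(t)$ be the squared Hellinger distance between $e^{t(K-I)}(\chi,\cdot)$ and $P$. Then $\|\mu_t-\mu_\infty\|_{\TV}\to0$ if and only if $n(e^{-t}+h(t))\to0$. The distance tends to $1$ if and only if $n(e^{-t}+h(t))\to\infty$.
\end{corollary}

\begin{proof}
Let $h_1$ be the squared Hellinger distance between $\nu_i^t$ and $U\otimes P$. Hellinger affinity is multiplicative, so $D(t)\to0$ exactly when $nh_1\to0$, and $D(t)\to1$ exactly when $nh_1\to\infty$. Projecting to the label and to the position gives $h_1\ge h(t)$ and $h_1\ge c\min(e^{-t},ne^{-2t})$. The triangle inequality gives $h_1\le2h(t)+O(e^{-t})$.
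\end{proof}

\begin{corollary}\label{profile}
Let $K$ be a fixed irreducible reversible kernel with second largest eigenvalue $1-\gamma$. Let $v=\sum\phi(\chi)^2$, summed over an orthonormal basis of the corresponding eigenspace. Put
\[
t=\max\Big(1,\frac1{2\gamma}\Big)\log n+c,\qquad
\theta=e^{-c}\,\mathbf 1\{\gamma\ge\tfrac12\},\qquad
\beta=\sqrt v\,e^{-\gamma c}\,\mathbf 1\{\gamma\le\tfrac12\}.
\]
Then, for each real $c$,
\[
\|\mu_t-\mu_\infty\|_{\TV}\longrightarrow\big\|\Poi(p+\theta)\otimes\mathcal N(\beta,1)-\Poi(p)\otimes\mathcal N(0,1)\big\|_{\TV}.
\]
For random transpositions and aperiodic $K$, the same limit holds after $k=\lfloor nt/2\rfloor$ steps.
\end{corollary}

\begin{proof}
The density of $\nu_i^t$ at position $j$ and label $x$ is
\[
1+f(x)+e^{-t}p^{-1}\mathbf 1\{x=\chi\}\big(n\mathbf 1\{j=i\}-1\big),
\]
where $1+f$ is the density of the label. By the spectral expansion, $f$ has mean $0$ under $P$, $\max|f|=O(n^{-1/2})$, and $n\E_Pf^2\to\beta^2$. At stationarity, the product of the $n$ densities therefore converges in law to $e^{\beta Z-\beta^2/2}e^{-\theta}(1+\theta/p)^\Pi$, where $Z\sim\mathcal N(0,1)$ and $\Pi\sim\Poi(p)$ are independent. This is the likelihood ratio of the two limiting laws. It has mean $1$, so $D(t)$ converges to their distance. The calculation is unaffected by changing $t$ by $o(1)$. Apply Theorem~\ref{main}.
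\end{proof}

For fresh labels, $G$ and $P$ may vary freely with $n$. The number of cards that have both their initial position and their initial label is then a sufficient statistic in \eqref{D}, and it is binomial under both measures. Hence the distance for \eqref{rt} after $\frac12n(\log n+c)$ steps is $\|\Poi(p+e^{-c})-\Poi(p)\|_{\TV}+o(1)$, uniformly in $p$. This special case can also be deduced from Theorem~\ref{js}.

\section*{References.}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} \textbf{17}, 9--25.
\item Chen, G.-Y. and Kumagai, T. (2017). Cutoffs for product chains. arXiv:1701.06665.
\item Chmutov, S. and Pittel, B. (2015). On a surface formed by randomly gluing together polygonal discs. arXiv:1503.01816.
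\item Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{57}, 159--179.
\item Feng, I. Z. (2026). Explicit cutoff profiles for colored top-$m$-to-random shuffles. arXiv:2604.09933.
\item Fill, J. A. and Schoolfield, C. H., Jr. (2001). Mixing times for Markov chains on wreath products and related homogeneous spaces. \emph{Electron. J. Probab.} \textbf{6}. arXiv:math/0006076.
\item Gamburd, A. (2006). Poisson--Dirichlet distribution for random Belyi surfaces. \emph{Ann. Probab.} \textbf{34}, 1827--1848.
\item Ghosh, S. (2021). Cutoff phenomenon for the warp-transpose top with random shuffle. arXiv:2101.00533.
\item Jain, V. and Sawhney, M. (2024). Hitting time mixing for the random transposition walk. arXiv:2410.23944.
\item James, G. and Kerber, A. (1981). \emph{The Representation Theory of the Symmetric Group.} Addison--Wesley.
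\item Lacoin, H. (2014). A product chain without cutoff. arXiv:1407.1754.
\item Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process.} Cambridge University Press.
\item OpenAI (2026). From partial permutation information to Fourier bounds. Preprint, github.com/openai/math.
\item Schoolfield, C. H., Jr. (2000). Random walks on wreath products of groups. arXiv:math/0006118.
\item Shang, C., Shen, J., Zeng, J. and Zhang, X. (2026). Hitting time mixing for random $k$-cycles. arXiv:2607.19658.
\item Teyssier, L. (2020). Limit profile for random transpositions. \emph{Ann. Probab.} \textbf{48}, 2323--2343.
\item Teyssier, L. (2026). Cutoff profiles for conjugacy invariant random walks on symmetric groups. arXiv:2605.28770.
\item Zhu, H. (2026). Random walks on wreath products and spectral gaps for coloured interchange processes. arXiv:2608.20613.
\end{list}

\end{document}
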